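\documentclass[11pt]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,cmll}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Sr}{\mathcal{S}}
\newcommand{\DBSLL}{\mathsf{DB}_{\mathcal{S}}\mathsf{LL}}
\newcommand{\DiLL}{\mathsf{DiLL}}
\newcommand{\IDiLL}{\mathsf{IDiLL}}
\newcommand{\MALL}{\mathsf{MALL}}
\newcommand{\w}{\mathsf{w}}
\newcommand{\ctr}{\mathsf{c}}
\newcommand{\der}{\mathsf{d}}
\newcommand{\bw}{\bar{\mathsf{w}}}
\newcommand{\bc}{\bar{\mathsf{c}}}
\newcommand{\bd}{\bar{\mathsf{d}}}
\newcommand{\cut}{\mathsf{cut}}
\newcommand{\ax}{\mathsf{ax}}
\newcommand{\lto}{\rightsquigarrow}

\title{Cut Elimination for Graded Differential Linear Logic by Polynomial Weights}
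\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Graded differential linear logic indexes the exponentials of differential
linear logic by a monoid, for instance a monoid of differential operators.
Breuvart, Kerjean and Mirwasser introduced it and derived its cut elimination
theorem from the normalization of differential nets. In this article we prove
their theorem directly. Each derivation receives a polynomial with natural
coefficients, which principal steps decrease and which the other cut
elimination steps do not increase. The proof covers all connectives and every
choice of redexes. It uses no nets and no earlier normalization theorem.
\end{abstract}

\maketitle

\section{Introduction}

The logic $\DBSLL$ of Breuvart, Kerjean and Mirwasser~\cite{BKM} combines graded
linear logic with differential linear logic. Their main theorem
\cite[Theorem~3.6]{BKM} says that its cut elimination procedure terminates on
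every derivation and produces a cut-free one. We show that this follows from a
few inequalities between polynomials.

\subsection{Historical context}
In linear logic~\cite{Girard}, weakening and contraction are reserved for
exponential formulas. Graded logics~\cite{GSS,BGMZ,GS} attach an index to these
formulas and add the indices at each contraction. Differential linear logic
($\DiLL$)~\cite{ER} gives the structural rules mirror images, among them a
cocontraction. The system $\DBSLL$ has both features and no promotion.

The obstacle to termination is the cut between a contraction and a
cocontraction. Reducing it creates two contractions, two cocontractions and four
cuts, all on formulas as large as the original one. In~\cite{BKM}, this obstacle
is handled by erasing the indices and invoking Pagani's cut elimination theorem
for differential nets~\cite{Pagani}. The complete argument therefore consists of
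nets and their correctness criterion, a normalization proof for nets, and a
transfer of the result to derivation trees.

\subsection{Contributions}
We work on derivation trees throughout. The weight of a derivation is a
polynomial with one variable for each formula of its conclusion, \emph{except}
the formulas $\oc_x A$. A cut between $\wn_x A$ and $\oc_x A^\bot$ substitutes
the whole weight of the second premise for the variable of $\wn_x A$ in the
first. Contraction turns $P(t_1,t_2)$ into $P(t^2,t^2)$, and cocontraction turns
$Q$ and $R$ into $2QR$. The difficult step then becomes the inequality
\[
  P(4Q^2R^2,\,4Q^2R^2)\;>\;P(2Q^2R^2,\,2Q^2R^2).
\]
For a general cut, both weights may depend on the variable of the cut formula.
We substitute them into each other repeatedly, with more repetitions for larger
formulas. This single definition handles the multiplicatives, the additives and
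both kinds of exponentials.

\subsection{Outline}
Section~\ref{sec:logic} recalls the logic and its procedure.
Section~\ref{sec:proof} states the theorem and contains its whole proof.
Section~\ref{sec:idill} specializes it to differential operators. The conclusion
discusses related work.

\section{Graded differential linear logic}\label{sec:logic}

The calculus and the procedure of this section are those
of~\cite[Section~3]{BKM}.

\subsection{Formulas and proofs}
Fix a commutative monoid $(\Sr,+,0)$ which is \emph{additive splitting}: whenever
$x_1+x_2=x_3+x_4$, there are $x_{13},x_{14},x_{23},x_{24}\in\Sr$ with
\[
  x_i=x_{i3}+x_{i4}\quad(i=1,2),\qquad x_j=x_{1j}+x_{2j}\quad(j=3,4).
\]
Formulas are built as follows, where $A,B$ are arbitrary formulas and $x\in\Sr$:
\[
\begin{array}{lcccccc}
\text{negative:} & \bot & \top & A\parr B & A\with B & \wn A & \wn_x A\\
\text{positive:} & 1 & 0 & A\otimes B & A\oplus B & \oc A & \oc_x A.
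\end{array}
\]
The involutive negation $A^\bot$ exchanges the connectives of each column and
keeps the indices. So exactly one of $A$ and $A^\bot$ is negative. One may also
allow atoms, by declaring one member of each dual pair negative. The rules are
in Figure~\ref{fig:rules}.

\begin{figure}[ht]
\begin{gather*}
\frac{}{\vdash A,A^\bot}\,\ax\qquad
\frac{\vdash\Gamma,A\quad\vdash\Delta,A^\bot}{\vdash\Gamma,\Delta}\,\cut\qquad
\frac{}{\vdash 1}\,1\qquad
\frac{\vdash\Gamma}{\vdash\Gamma,\bot}\,\bot\qquad
\frac{}{\vdash\Gamma,\top}\,\top\\[1.5ex]
\frac{\vdash\Gamma,A\quad\vdash\Delta,B}{\vdash\Gamma,\Delta,A\otimes B}\,{\otimes}\qquad
\frac{\vdash\Gamma,A,B}{\vdash\Gamma,A\parr B}\,{\parr}\qquad
\frac{\vdash\Gamma,A\quad\vdash\Gamma,B}{\vdash\Gamma,A\with B}\,{\with}\qquad
\frac{\vdash\Gamma,A_i}{\vdash\Gamma,A_1\oplus A_2}\,{\oplus_i}\\[1.5ex]
\frac{\vdash\Gamma}{\vdash\Gamma,\wn_xA}\,\w_I\qquad
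\frac{\vdash\Gamma,\wn_xA,\wn_yA}{\vdash\Gamma,\wn_{x+y}A}\,\ctr\qquad
\frac{\vdash\Gamma,\wn_xA}{\vdash\Gamma,\wn_{x+y}A}\,\der_I\qquad
\frac{\vdash\Gamma,A}{\vdash\Gamma,\wn A}\,\der\\[1.5ex]
\frac{}{\vdash\oc_xA}\,\bw_I\qquad
\frac{\vdash\Gamma,\oc_xA\quad\vdash\Delta,\oc_yA}{\vdash\Gamma,\Delta,\oc_{x+y}A}\,\bc\qquad
\frac{\vdash\Gamma,\oc_xA}{\vdash\Gamma,\oc_{x+y}A}\,\bd_I\qquad
\frac{\vdash\Gamma,A}{\vdash\Gamma,\oc A}\,\bd
\end{gather*}
\caption{Rules of $\DBSLL$}\label{fig:rules}
\end{figure}

In each rule, $\Gamma$ and $\Delta$ form the \emph{context}. The other formulas
are called \emph{active} in the premises and \emph{principal} in the conclusion.
In~\cite{BKM}, the rules $\w_I$ and $\bw_I$ abbreviate their instances of index
$0$ followed by $\der_I$ or $\bd_I$. The procedure treats them as single rules,
and so do we. Unfolding these abbreviations creates no cut.

We name the formula occurrences of a sequent by distinct variables. Context
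occurrences keep their names when they pass through a rule.

\subsection{The cut elimination procedure}\label{ssec:procedure}
There are five kinds of steps. Each may be applied to any subderivation and
preserves its conclusion.

\smallskip\noindent\emph{Commutations.}
Let $\rho$ be one of $\der_I$, $\bd_I$, $\cut$. Suppose that an active formula of
$\rho$ lies in the context of the rule $r$ just above, and that $r$ is not itself
an instance of $\rho$. A $\rho$-commutation applies $\rho$ to each premise of $r$
containing that occurrence, and then applies $r$. There are two such premises if
$r$ is $\with$, none if $r$ is $\top$, and one otherwise.

\smallskip\noindent\emph{Removals.}
A $\der_I$ acting on the principal formula of a $\w_I$ is merged into that
$\w_I$. A $\der_I$ from $\wn_xA$ to $\wn_{x+y}A$ acting on a principal formula of
$\ctr$ or $\ax$ is replaced by a $\w_I$ introducing $\wn_yA$, followed by $\ctr$.
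Dually, a $\bd_I$ is merged into a $\bw_I$, and after $\bc$ or $\ax$ it is
replaced by a cocontraction with the $\bw_I$ proving $\vdash\oc_yA$.

\smallskip\noindent\emph{Axiom steps.}
A cut between a derivation $\Pi$ and an axiom is replaced by $\Pi$.

\smallskip\noindent\emph{Logical steps.}
Here both cut formulas are principal. A cut $\bot/1$ is replaced by the premise
of the rule $\bot$. A cut ${\with}/{\oplus_i}$ or $\der/\bd$ is replaced by one
cut between the matching premises. A cut ${\parr}/{\otimes}$ is replaced by two
successive cuts, in either order, of the premise of $\parr$ against the two
premises of $\otimes$.

\smallskip\noindent\emph{Graded steps.}
Again both cut formulas are principal. We write $\w_t$ for a $\w_I$ introducing
the occurrence $t$, and $\ctr_t^{a,b}$ for the contraction of $a$ and $b$ into
$t$. We write $\cut_t(\Pi,\Sigma)$ for a cut on the occurrence $t$ of $\Pi$. The
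steps are
\begin{align}
\cut_t(\w_t(\Pi),\bw_I)&\lto\Pi,\tag{G1}\\
\cut_t(\ctr_t^{a,b}(\Pi),\bw_I)&\lto\cut_a(\cut_b(\Pi,\bw_I),\bw_I),\tag{G2}\\
\cut_t(\w_t(\Pi),\bc(\Sigma,\Sigma'))&\lto
  \cut_b(\w_b(\cut_a(\w_a(\Pi),\Sigma)),\Sigma'),\tag{G3}\\
\cut_t(\ctr_t^{t_1,t_2}(\Pi),\bc(\Sigma,\Sigma'))&\lto
  \cut_{t_4}(\ctr_{t_4}^{t_{14},t_{24}}(\Pi''),\Sigma'),\tag{G4}
\end{align}
where
\[
  \Pi'=\cut_{t_1}(\cut_{t_2}(\Pi,\Theta_2),\Theta_1),\qquad
  \Pi''=\cut_{t_3}(\ctr_{t_3}^{t_{13},t_{23}}(\Pi'),\Sigma).
\]
The indices in (G1)--(G3) are forced. In (G4), the occurrences $t_1,t_2$ are
$\wn_{x_1}A,\wn_{x_2}A$, the derivations $\Sigma,\Sigma'$ provide
$\oc_{x_3}A^\bot,\oc_{x_4}A^\bot$, and $x_1+x_2=x_3+x_4$. One chooses any
splitting $(x_{ij})$ of this equation. Then $\Theta_i$ is the cocontraction of
two axioms with conclusion
\[
  \vdash\ t_{i3}:\wn_{x_{i3}}A,\quad t_{i4}:\wn_{x_{i4}}A,\quad\oc_{x_i}A^\bot .
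\]

\begin{defi}
The procedure $\lto$ has three phases, each continued while one of its steps
applies:
\begin{enumerate}
\item $\der_I$-commutations and removals of $\der_I$;
\item $\bd_I$-commutations and removals of $\bd_I$;
\item $\cut$-commutations, axiom steps, logical steps and graded steps.
\end{enumerate}
\end{defi}

\begin{rem}
The order of the phases is the one used in the proof in~\cite{BKM}. Without it, a
$\der_I$ and a $\bd_I$ could be exchanged forever. For the same reason, the
exchange of two cuts is not a step. We have spelled out what~\cite{BKM} leaves
implicit: the standard steps of multiplicative-additive linear logic ($\MALL$),
the commutations of cuts, and the passage of $\der_I$ and $\bd_I$ through cuts
and through (co)structural rules acting on other formulas.
\end{rem}

\section{Cut elimination}\label{sec:proof}

\begin{thm}\label{thm:main}
Let $\Pi$ be a derivation of $\DBSLL$. For every choice of redexes and of
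splittings, the procedure $\lto$ applied to $\Pi$ terminates, and its result is a
cut-free derivation of the same sequent.
\end{thm}

We first dispose of the steps that only move or delete a rule.

\begin{lem}\label{lem:size}
Let $\rho$ be one of $\der_I$, $\bd_I$, $\cut$. For a derivation $\Pi$ with
immediate subderivations $\Pi_i$, define the positive integer
\[
s_\rho(\Pi)=
\begin{cases}
4\prod_i s_\rho(\Pi_i)&\text{if the last rule of $\Pi$ is $\rho$,}\\
1+\sum_i s_\rho(\Pi_i)&\text{otherwise.}
\end{cases}
\]
Then $\rho$-commutations and removals of $\rho$ strictly decrease $s_\rho$, and
axiom steps strictly decrease $s_\cut$.
\end{lem}

\begin{proof}
Both clauses are strictly increasing in each argument, so it suffices to consider
a step at the root. A commutation with a rule whose premises have sizes $p_i$
turns $k(1+\sum p_i)$, where $k\ge4$, into at most $1+k\sum p_i$. A removal or an
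axiom step turns $4p$ into $p$ or $p+2$.
\end{proof}

\subsection{The weight of a derivation}
Until the proof of Theorem~\ref{thm:main}, derivations contain neither $\der_I$
nor $\bd_I$. Variables range over the positive integers, and an inequality
between polynomials is meant to hold at all such values. We write $f^{\circ k}$
for the $k$-th iterate of $f$.

Let $m(\Gamma)$ be the product of the variables of $\Gamma$, omitting those which
name a formula of the form $\oc_xA$. Let $n(A)=3^{|A|}$, where $|A|\ge1$ is the
number of nodes in the syntax tree of $A$. Indices are not counted, and
$n(A)=n(A^\bot)$. For polynomials $P(t)$ and $Q(t)$, possibly with parameters, put
\[
  \langle P,Q\rangle_A=(P\circ Q)^{\circ n(A)}(1).
\]
We will often isolate the last iteration:
\begin{equation}\label{eq:last}
  \langle P,Q\rangle_A=P(Q(u)),\qquad u=(P\circ Q)^{\circ(n(A)-1)}(1).
\end{equation}

\begin{defi}\label{def:weight}
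The \emph{weight} of a derivation is defined from its last rule by the table
below. Here $t$ names the principal formula, and $P,Q$ are the weights of the
premises. Only the arguments corresponding to active formulas are displayed.
\[
\renewcommand{\arraystretch}{1.25}
\begin{array}{c|l@{\qquad\qquad}c|l}
1&2t&\ax,\ \top&m(\text{conclusion})\\
\bot&2t\,P&\w_I&t\,P\\
\otimes&2t\,P(t)\,Q(t)&\ctr&P(t^2,t^2)\\
\parr&2t\,P(t,t)&\bw_I&2\\
\with&2t\,(P(t)+Q(t))&\bc&2\,P(1)\,Q(1)\\
{\oplus_i},\ \der,\ \bd&2t\,P(t)&\cut\text{ on }A&\langle P,Q\rangle_A
\end{array}
\]
In a cut, $P$ is the weight of the premise whose cut formula is negative.
\end{defi}

\begin{lem}\label{lem:poly}
The weight of a derivation of $\vdash\Gamma$ is a non-zero polynomial with
coefficients in $\N$. It is divisible by $m(\Gamma)$ and involves only the
variables of $m(\Gamma)$.
\end{lem}

\begin{proof}
By induction. Every case except the cut can be read off the table. Consider a cut
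between $\vdash\Gamma,A$ and $\vdash\Delta,A^\bot$ with $A$ negative. Its weight
$P(Q(u))$ is a non-zero polynomial over $\N$ in the variables of
$m(\Gamma)m(\Delta)$. As $P(t)$ is divisible by $m(\Gamma)\,t$, this weight is
divisible by $m(\Gamma)\,Q(u)$, hence by $m(\Gamma)m(\Delta)$.
\end{proof}

Weights therefore take positive integer values and are non-decreasing in each
variable. They do not depend on the variable of a formula $\oc_xA$. In particular
the weight of a cocontraction is just $2PQ$, and a graded cut is a single
substitution:
\begin{equation}\label{eq:subst}
  \langle P,Q\rangle_{\wn_xA}=P(Q).
\end{equation}

Once the context variables of any cut are given values, the weights of its
premises are non-zero polynomials $P\in t\,\N[t]$ and $Q\in\N[t]$.

\begin{lem}\label{lem:mono}
Let $P,P'\in t\,\N[t]$ and $Q,Q'\in\N[t]$ be non-zero.
\begin{enumerate}
\item If $P\ge P'$ and $Q\ge Q'$, then
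$\langle P,Q\rangle_A\ge\langle P',Q'\rangle_A$. The inequality is strict if
moreover $P>P'$ or $Q>Q'$.
\item The bracket is superadditive in each argument:
\[
\langle P+P',Q\rangle_A\ge\langle P,Q\rangle_A+\langle P',Q\rangle_A,\qquad
\langle P,Q+Q'\rangle_A\ge\langle P,Q\rangle_A+\langle P,Q'\rangle_A .
\]
\end{enumerate}
\end{lem}

\begin{proof}
Since $P$ has no constant term, $P(a+b)\ge P(a)+P(b)$, and $P$ is strictly
increasing. In~\eqref{eq:last}, the number $u$ does not decrease when $P$ or $Q$
is increased. This gives the first claim. For the second, the two left-hand sides
are
\[
P(Q(u))+P'(Q(u))\qquad\text{and}\qquad P\bigl(Q(u)+Q'(u)\bigr)\ge P(Q(u))+P(Q'(u)).
\]
In each case $u$ is at least the corresponding number for either bracket on the
right-hand side.
\end{proof}

By the first claim and the table, every rule preserves both $\ge$ and $>$ in each
premise. So, to compare weights before and after a step, we may assume that the
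step occurs at the root. In the next two proofs we do so, and we fix the values of
the variables of the conclusion.

\subsection{Weights along the procedure}

\begin{lem}\label{lem:weak}
Commutations of cuts and axiom steps do not increase the weight.
\end{lem}

\begin{proof}
Consider a commutation with a rule $r$. If $r$ is $\top$, the reduct has weight
$m(\text{conclusion})$, which is the least possible by Lemma~\ref{lem:poly}.
Otherwise, as a function of the cut variable $t$, the derivation ending with $r$
has weight $k\sum_iF_i(t)$. Here $k$ is a positive integer independent of $t$,
and the $F_i$ are the weights of the one or two premises of $r$ containing the cut
formula, with the active variables of $r$ set as in the table. Let $\Phi(F)$ be
the weight of the cut when this side has weight $F$. The redex has weight
$\Phi(k\sum_iF_i)$ and the reduct has weight $k\sum_i\Phi(F_i)$, so
superadditivity gives the result.

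Consider an axiom step, and use the notation of~\eqref{eq:last}. Let $s$ name the
formula of the axiom which is not cut. If this formula is negative, the axiom has
weight $Q\ge s$, and the reduct has weight $P(s)\le P(Q(u))$. If it is positive,
the axiom has weight $P$ and the reduct has weight $Q(s)$. Since
$P(Q(u))\ge Q(u)$, we only need $Q(u)\ge Q(s)$. When $s$ names a formula
$\oc_xB$, the polynomial $Q$ is constant. Otherwise $P(t)=st$, and $u\ge s$
because $u$ is a value of $P$.
\end{proof}

\begin{lem}\label{lem:strict}
Graded steps and logical steps strictly decrease the weight.
\end{lem}

\begin{proof}
\emph{Graded steps.} Let $P,Q,R$ be the weights of $\Pi,\Sigma,\Sigma'$.
Equation~\eqref{eq:subst} gives the following values.
\[
\renewcommand{\arraystretch}{1.25}
\begin{array}{c|c|c}
&\text{redex}&\text{reduct}\\\hline
\text{(G1)}&2P&P\\
\text{(G2)}&P(4,4)&P(2,2)\\
\text{(G3)}&2PQR&PQR\\
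\text{(G4)}&P(4Q^2R^2,\,4Q^2R^2)&P(2Q^2R^2,\,2Q^2R^2)
\end{array}
\]
For the last entry, $\Theta_i$ has weight $2t_{i3}t_{i4}$. Hence $\Pi'$ has weight
$P(2t_{13}t_{14},2t_{23}t_{24})$, and $\Pi''$ has weight
$P(2Q^2t_{14},2Q^2t_{24})$. The final contraction and cut replace $t_{14}$ and
$t_{24}$ by $R^2$. Each row decreases strictly, since weights are positive and
strictly increasing in the variables of negative formulas.

\smallskip
\emph{Logical steps.} Let $C$ be the negative cut formula, let $P,Q$ be the weights
of the two premises of the cut, and put $g=P\circ Q$. Both $P$ and $Q$ come from
the left half of the table in Definition~\ref{def:weight}, so both are at least
$2t$. It follows that $g(t)>t$, $g\ge P$ and $g\ge Q$. By the same table, $g(t)$
then bounds the weight of every premise of the two logical rules, when its active
variables are set to $t$.

The redex has weight $g^{\circ n(C)}(1)$, and $g^{\circ k}(1)$ is strictly
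increasing in $k$. It is thus enough to bound the weight of the reduct by
$g^{\circ k}(1)$ for some $k<n(C)$.
\begin{itemize}
\item For $\bot/1$, the reduct is the premise of $\bot$, and $k=1$ works.
\item For ${\with}/{\oplus_i}$ and $\der/\bd$, the reduct is a cut on an immediate
subformula $A$ of $C$, between two weights bounded by $g$. So $k=2n(A)<n(C)$ works.
\item For ${\parr}/{\otimes}$, call $A$ and $B$ the immediate subformulas of $C$,
with the upper cut on $A$. Let $F(a,b)$ be the weight of the premise of $\parr$,
where $a$ names $A$ and $b$ names $B$. Fix $b$. For $a\ge b$ we have
$F(a,b)\le F(a,a)\le g(a)$, so both functions composed in the upper cut are
bounded by $g$ at arguments $\ge b$. The computation of that cut starts from
$1\le b$, and by induction its value after $j$ applications of these functions is
at most $g^{\circ j}(b)$. The upper cut therefore has weight at most
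$g^{\circ 2n(A)}(b)$. The other premise of the lower cut has weight at most $g(b)$.
So we can take
\[
  k=(2n(A)+1)\,n(B)<3\,n(A)\,n(B)=n(C).\qedhere
\]
\end{itemize}
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The first phase terminates by Lemma~\ref{lem:size}. If a $\der_I$ remained, take a
topmost one. Its active formula is either in the context of the rule above, or
principal for $\ax$, $\w_I$ or $\ctr$. A step applies in each case, so no $\der_I$
remains. In the same way the second phase terminates and leaves no $\bd_I$. It
creates no $\der_I$, and the third phase creates neither rule.

In the third phase, let $W(\Pi)\in\N$ be the weight of $\Pi$ with all variables set
to $1$. By Lemmas~\ref{lem:size}, \ref{lem:weak} and~\ref{lem:strict}, every step
strictly decreases the pair $(W(\Pi),s_\cut(\Pi))$ in the lexicographic order on
$\N^2$. So this phase terminates too.

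If a cut remained, take a topmost one. If one of its premises is an axiom, an
axiom step applies. If a cut formula is in the context of the rule above it, a
commutation applies. Otherwise both cut formulas are principal. Since no rule
introduces $0$, the two rules above are $\bot/1$, ${\parr}/{\otimes}$,
${\with}/{\oplus_i}$, $\der/\bd$, or one of $\w_I,\ctr$ against one of $\bw_I,\bc$.
A logical or graded step then applies. Hence the final derivation is cut-free, and
no step has changed the conclusion.
\end{proof}

\section{Differential operators as indices}\label{sec:idill}

Let $\mathcal D$ be the monoid of linear partial differential operators with
constant real coefficients, under composition. The logic $\IDiLL$
of~\cite[Section~4]{BKM} has the rules of Figure~\ref{fig:rules} other than $\der$
and $\bd$, with $\Sr=\mathcal D$, on formulas whose exponentials are graded and not
nested. To apply Theorem~\ref{thm:main} one needs the following
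fact~\cite[Theorem~4.2]{BKM}. We prove it by the classical argument with greatest
common divisors (see~\cite{Cohn}).

\begin{prop}
The monoid $\mathcal D$ is commutative and additive splitting.
\end{prop}

\begin{proof}
Replacing $\partial/\partial x_i$ by $X_i$ identifies $\mathcal D$ with the
multiplicative monoid of real polynomials. Let $P_1P_2=P_3P_4$. These polynomials
lie in some $\mathbb R[X_1,\dots,X_n]$, which is a unique factorization domain. If
$P_1=P_3=0$, take $(P_{13},P_{14},P_{23},P_{24})=(0,P_4,P_2,1)$. Otherwise, by
symmetry, assume $P_1\neq0$. Write $P_1=GU$ and $P_3=GV$ with $G=\gcd(P_1,P_3)$.
Then $UP_2=VP_4$, where $U$ is non-zero and coprime to $V$. So $P_4=UH$ for some
$H$, and $P_2=VH$. The required splitting is $(G,U,V,H)$.
\end{proof}

\begin{cor}
On every derivation of $\IDiLL$, the procedure $\lto$ terminates in a cut-free
derivation of $\IDiLL$ with the same conclusion.
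\end{cor}

\begin{proof}
Apply Theorem~\ref{thm:main}. No step creates a $\der$ or a $\bd$, and every formula
of a reduct already occurs in the redex, up to a change of indices. So the procedure
stays inside $\IDiLL$.
\end{proof}

\section{Conclusion}

Cut elimination for $\DBSLL$ follows from a weight and a size, both defined by
recursion on derivations. Neither depends on the indices. Additive splitting is used
only to ensure that the reduct of (G4) exists.

\subsection{Related work}
The logic, the procedure and the statement of Theorem~\ref{thm:main} are due to
Breuvart, Kerjean and Mirwasser~\cite{BKM}. Without indices, the graded steps are
those of Ehrhard and Regnier~\cite{ER}. Normalization of differential nets is studied
in~\cite{ER,Pagani,PT}, and by reducibility in~\cite{Gimenez}. Acclavio and
Guerrieri~\cite{AG} write the steps in sequent calculus, note that the earlier proofs
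all use nets, and give a normalization procedure in deep inference.

Polynomial interpretations are a standard tool for termination~\cite{Lankford}.
Strictly monotone interpretations of typed terms go back to Gandy~\cite{Gandy}, and
bounded linear logic has its own polynomial weights, computed from the
indices~\cite{GSS}. Steps (G1)--(G4) are the oriented laws of a bialgebra. On
circuits, rules of this kind have been shown to terminate by monotone interpretations,
by Lafont~\cite{Lafont} and Guiraud~\cite{Guiraud}, and by counting paths, by Bonchi
et al.~\cite[Section~5.2]{BGKSZ}. Our treatment of the graded steps follows the idea
of monotone interpretation. Numerical measures for cut elimination in $\MALL$ are also
known; see Di~Guardia and Laurent~\cite[Appendix~A]{DGL}. The contribution here is the
weight of Definition~\ref{def:weight}, in particular the reading of a cut as an iterated
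composition. It lets the bialgebra steps and the logical steps be measured together on
derivation trees.

\subsection{Other perspectives}
Equation~\eqref{eq:subst} depends on a feature of $\DBSLL$: codereliction introduces
only the ungraded connective $\oc$, so it is never cut against a contraction. Our
argument therefore does not reprove normalization for $\DiLL$ itself. Graded
(co)derelictions and promotion, which are discussed in~\cite{BKM} but lie outside its
cut elimination theorem, would need a finer weight.

\end{document}
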